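\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\cO{{\mathcal O}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cK{{\mathcal K}}
\newcommand\cS{{\mathcal S}}
\newcommand\fm{{\mathfrak m}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Homology of Takasaki keis and cyclic Alexander quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
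\subjclass{Primary 55N35; Secondary 57K12, 55P35, 16S37}
\keywords{Takasaki kei, dihedral quandle, Alexander quandle, quandle homology,
Bockstein spectral sequence}

\begin{abstract}
We compute, in all degrees, the integral rack and quandle homology of the
Takasaki kei of every abelian group of odd order, and of the Alexander quandle
$\Z_n$, $x*y=tx+(1-t)y$, for every $n$ and every unit $t$. This extends the
theorem $H_3^R(R_p)=\Z\oplus\Z_p$ of Niebrzydowski and Przytycki, and the later
computations of Clauwens and Nosaka. For $A$ of odd order, the torsion in the
homology of $kei(A)$ has the same exponent as $A$. We show that this fails for
even order: we compute the homology of $kei(\Z_4^r)$, and the exponent of its
torsion is the least power of $2$ greater than $r$. We also find the homology
of every finite Takasaki kei with coefficients in any field.
\end{abstract}

\maketitle
\tableofcontents

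\section{Definitions and preliminary facts}\label{s1}

A quandle \cite{Joy} is a set with an operation $*$ such that $x*x=x$ and all
the maps $x\mapsto x*y$ are automorphisms. The oldest examples are due to
Takasaki \cite{Tak}: an abelian group $A$ with $x*y=2y-x$ is a quandle, denoted
$kei(A)$. The dihedral quandle $R_n$ is $kei(\Z_n)$.

We work with a larger family. Throughout, $A$ is a finite abelian group, $t$ is
an integer prime to $|A|$, and $X=Alex(A,t)$ is the set $A$ with
$$x*y=tx+(1-t)y.$$
Its orbits are the cosets of $(1-t)A$. We denote their number by $m$, and call
$X$ connected if $m=1$.

\begin{definition}[\cite{FRS,CJKLS}]
The rack homology $H^R_*(X)$ is the homology of the complex $C_n^R(X)=\Z X^n$ with
\begin{multline*}
\partial(x_1,\ldots,x_n)=\sum_{i=2}^n(-1)^i
\big((x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_n)\\
-(x_1*x_i,\ldots,x_{i-1}*x_i,x_{i+1},\ldots,x_n)\big).
\end{multline*}
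The quandle homology $H^Q_*(X)$ is the homology of the quotient $C^Q_*(X)$ by
the tuples in which two adjacent entries are equal.
\end{definition}

The ranks of $H_n^R(X)$ and $H_n^Q(X)$ are $m^n$ and $m(m-1)^{n-1}$
\cite{L-N,E-G}, so the problem is to find the torsion. Niebrzydowski and
Przytycki \cite{N-P1} proved that $H_3^R(R_p)=\Z\oplus\Z_p$ for an odd prime $p$.
They conjectured that $H_n^Q(R_p)=\Z_p^{f_n}$ for $n>1$, where the delayed
Fibonacci numbers $f_n$ are given by $\sum f_nz^n=z^3/(1-z-z^3)$. The following
has been proved since.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(i)] \cite{Cla,No1} The delayed Fibonacci conjecture is true.
\item[(ii)] \cite{No2} If $A=\Z_{p^e}$ and the order $d>1$ of $t$ modulo $p^e$
divides $p-1$, then $H_n^Q(X)=\Z_{p^e}^{b_n}$ for $n>1$, where
$$\sum b_nz^n=\frac{z^{2d-1}(1+z)}{1-z^{2d-2}-z^{2d-1}-z^{2d}}.$$
\item[(iii)] \cite{N-P2} If $|A|$ is odd, then $H_2^Q(kei(A))=\Lambda^2A$.
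\item[(iv)] \cite{No1,P-Y} If $X$ is connected, then $|A|$ annihilates
$H_n^Q(X)$ for $n>1$.
\end{enumerate}
\end{theorem}

More generally, Nosaka \cite{No2} treats all connected $X$ for which $A$ is
cyclic and the order of $t$ is prime to $|A|$. These include the odd dihedral
quandles, for which he also reports a computation by Ishikawa. In \cite{No3} he
gives a presentation of $H_3^Q$ for every Alexander quandle.

In this paper we remove both hypotheses on $t$ when $A$ is cyclic, and we
allow any $A$ and any order of $t$ when $X$ is connected.

Fix a prime $p$, and let $v$ be the $p$-adic valuation. For finitely generated
groups $H_n$ and $k\geq1$, put
$$P_k(H_*)=\sum_n\big(\rank H_n+(1+z)\,\tau_{n,k}\big)z^n,$$
where $\tau_{n,k}$ is the number of summands $\Z_{p^j}$ with $j\ge k$ in $H_n$.
These series, for all $p$ and $k$, determine the groups $H_n$. The series $P_1$
gives the dimensions of the homology modulo $p$.

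Write the Sylow $p$-subgroup of $(1-t)A$ as
$$A'=\Z_{p^{e_1}}\oplus\cdots\oplus\Z_{p^{e_r}},\qquad e_i\ge1.$$
Let $r_k$ be the number of $i$ with $e_i\geq k$. If $r\geq1$, let $d_k$ be the
order of $t$ modulo $p^k$. Finally, with $[x^n]$ denoting the coefficient of
$x^n$, put
\begin{align*}
V_{d,r}&=\sum_{j\geq0}(-z)^{-j}\,[x^{jd}]\Big(\frac{1+zx}{1-z^2x}\Big)^r,\\
W_{N,r}&=(1+z)^{-r}\sum_{u=0}^{r+1}\binom{r+1}{u}z^u(-z)^{-\lfloor(u+N-1)/(2N)\rfloor}.
\end{align*}

\begin{theorem}\label{main}
There are power series $F_k$ such that
\begin{equation}\label{PF}
P_k(H^Q_{>0}(X))=\frac{mz}{F_k-mz},\qquad
P_k(H^R_{>0}(X))=\frac{mz(1+z)}{F_k-mz(1+z)}.
\end{equation}
If $r=0$, then $F_k=1+z$. For $r\ge1$ the following hold.
\begin{enumerate}
\item[(i)] If $t\not\equiv1\pmod p$, then $F_k=(1+z)V_{d_k,r_k}$ for all $k$.
\item[(ii)] If $t\equiv1\pmod p$, then $F_1=W_{1,r}$. If moreover
$A'=\Z_{p^e}^r$ and $t\equiv1\pmod{p^e}$, then $F_k=W_{N,r}$ for all $k$, where
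$N=2^{\lceil k/e\rceil-1}$.
\item[(iii)] Let $t\equiv1\pmod p$, $A'=\Z_{p^e}$, and $\nu=v(t-1)$. For $k\leq e$,
$$F_k=2z+\frac{1-z^{2d_k}}{1+z^{2d_k-1}}\Big(1-z-(1+z)\sum_i z^{2i}\Big),$$
where the sum is over $i\geq1$ such that $p^k$ divides $(t^i-1)(t^{i+1}-1)$.
Furthermore,
$$F_{e+1}=2z+(1-z)\prod_{\max(\nu,e-\nu)<j\leq e}\frac{1-z^{2d_j-2}}{1+z^{2d_j-1}},$$
and $F_k=1+z$ for $k\geq e+2$.
\end{enumerate}
\end{theorem}

The theorem gives the homology of every $Alex(A,t)$ over every field. It gives
the whole integral homology in each of the following cases:
\begin{itemize}
\item[--] $A$ is cyclic and $t$ is arbitrary;
\item[--] $X$ is connected and $A$ is arbitrary;
\item[--] $X=kei(A)$, and the Sylow $2$-subgroup of $2A$ is cyclic or elementary
abelian. This includes every $A$ with no element of order $8$.
\end{itemize}
What it leaves open is described in Section \ref{s7}. For keis of odd order the
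answer is a direct extension of the delayed Fibonacci formula.

\begin{corollary}\label{oddkei}
Define integers $f_n(r)$ by
$$\sum_n f_n(r)z^n=\frac{z(1-V)}{(1+z)V-z},\quad
V=\frac{(1-z+\sqrt{-z})^r+(1-z-\sqrt{-z})^r}{2(1-z+z^2)^r}.$$
Let $A=\Z_{k_1}\oplus\cdots\oplus\Z_{k_l}$ have odd order, with $k_{i+1}\mid k_i$.
Then, for $n>1$,
$$H_n^Q(kei(A))\cong\bigoplus_{i=1}^l\Z_{k_i}^{\,f_n(i)-f_n(i-1)}.$$
\end{corollary}

\begin{corollary}\label{exponent}
Let $E(X)$ be the least positive integer annihilating the torsion of $H_n^Q(X)$
for all $n$.
\begin{enumerate}
\item[(i)] If $X$ is connected, then $E(X)$ is the exponent of $A$.
\item[(ii)] $E(kei(\Z_4^r))$ is the least power of $2$ greater than $r$.
\item[(iii)] If $A$ is cyclic and $|A'|=p^e$, then the $p$-part of $E(X)$ is
$p^{e+1}$ when $0<v(t-1)<e$, and $p^e$ otherwise.
\end{enumerate}
The same statements hold for rack homology.
\end{corollary}

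\begin{example}
We have $f_n(0)=0$, $f_n(1)=f_n$, and
$$\sum f_n(2)z^n=\frac{z^2(1+2z-2z^2+z^3)}{1-3z-2z^3+2z^4-z^5}
=z^2+5z^3+13z^4+42z^5+\cdots.$$
So $H_2^Q$, $H_3^Q$, $H_4^Q$ of $kei(\Z_9\oplus\Z_3)$ are $\Z_3$,
$\Z_9\oplus\Z_3^4$, $\Z_9\oplus\Z_3^{12}$. The first two agree with
\cite{N-P2,No3}. Since $V_{d,1}=(1-z^{2d-2})/(1+z^{2d-1})$, we recover Theorem
\ref{known}(ii). Theorem \ref{main}(iii) gives $H_3^Q(R_4)=\Z^2\oplus\Z_2^4$, as
in \cite{L-N}, and $H_3^Q(R_8)=\Z^2\oplus\Z_2^2\oplus\Z_8^2$.
\end{example}

The main tool is Proposition \ref{shift}. It changes the lattice in a cochain
algebra so that the order of each cyclic torsion summand in the cohomology of
the bar complex is divided by $p$. Repeating this step reduces the integral
problem to a sequence of computations with Koszul algebras over $\F_p$.

\section{Reduction to a loop space}\label{s2}

For a free chain or cochain complex $C$ with finitely generated homology
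groups, let $P_k(C)$ be the Poincar\'e series of the $k$th page of its Bockstein
spectral sequence. For a chain complex this is $P_k(H_*(C))$. The series
$P_k(C)$ is additive, multiplicative under tensor products, and unchanged by
dualization. It depends only on $C/p^kC$, because $P_1+\cdots+P_k$ records the
lengths of the homology groups of that complex.

If we freely adjoin $l$ cycles of degree $j>0$ to a differential graded (dg)
algebra $U$, we get the complex $\bigoplus_nU\otimes(\Z^l\otimes U)^{\otimes n}$,
with $\Z^l$ in degree $j$. Hence
\begin{equation}\label{free}
P_k(U\langle u_1,\ldots,u_l\rangle)^{-1}=P_k(U)^{-1}-lz^j.
\end{equation}

Let $\Gamma=\Z\ltimes(1-t)A$ act on $X$ from the right by $x\cdot(j,a)=t^jx+a$.
The elements $h_x=(1,(1-t)x)$ generate $\Gamma$, and satisfy $y\cdot h_x=y*x$ and
$g^{-1}h_xg=h_{xg}$. The stabilizer of $x$ is the infinite cyclic group generated
by $h_x$. Choose a point $o$ in each orbit, and form $Y$ by attaching $m$
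two-cells to $B\Gamma$ along the loops $h_o$. Then $Y$ is simply connected.

The ideas of this section are not new. The algebra $\cA^R$ below comes from the
monoid of Clauwens \cite{Cla}. Loop space models for connected quandles are
constructed in \cite{No2}, and the space $Y$ is used in \cite{No3} to find
$H_3^Q$. We prove the form that we need.

\begin{proposition}\label{loop}
$H^Q_{n+1}(X)\cong H_n(\Omega Y)^m$, and \eqref{PF} holds with
$F_k=P_k(\Omega Y)^{-1}+mz$.
\end{proposition}

\begin{proof}
Let $\cA^R$ be the dg algebra generated by $\Z\Gamma$ and elements $\sigma_x$,
$x\in X$, of degree one, with $\sigma_xg=g\sigma_{xg}$ and $d\sigma_x=1-h_x$. Let
$\cA^Q$ be its quotient by the cycles $\sigma_x^2$. The words
$g\sigma_{x_1}\cdots\sigma_{x_n}$ form a basis of $\cA^R$, and those with
$x_i\neq x_{i+1}$ form a basis of $\cA^Q$. Let $\cK_o^R$ and $\cK_o^Q$ be the
subalgebras generated by $\Z[h_o^{\pm1}]$ and $\sigma_o$. Their homology is
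$\Z[\sigma_o^2]$ and $\Z$, respectively.

The map $g\sigma_{x_1}\cdots\sigma_{x_n}\mapsto(og,x_1,\ldots,x_n)$ identifies
$\Z\otimes_{\cK^Q_o}\cA^Q$ with the summand of $C^Q_{*+1}(X)$ spanned by the tuples
that begin in the orbit of $o$. As a graded left $\cK_o^Q$-module, $\cA^Q$ is
free: take the words with $og\ne x_1$ and $g$ in a set of coset representatives.
So this summand is quasi-isomorphic to $\cA^Q$. The corresponding summand of
$C^R_{*+1}(X)$ is the cokernel of left multiplication by $1-h_o=d\sigma_o$ on
$\cA^R$. This map is injective and null-homotopic, so the summand has series
$(1+z)P_k(\cA^R)$.

Let $\cK_o$ be obtained from $\Z[h_o^{\pm1}]$ by freely adjoining $\sigma_o$, with
$d\sigma_o=1-h_o$. We have $\cK_o=\Z\oplus(1-h_o)\cK_o\oplus\sigma_o\cK_o$, and the
homotopy $(1-h_o)x\mapsto\sigma_ox$ contracts $\cK_o$ onto $\Z$. Therefore
$\cK_o\to\cK_o^Q$ is a quasi-isomorphism. So is
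$\cK_o\langle u_o\rangle\to\cK_o^R$, where $u_o\mapsto\sigma_o^2$.

By the description of the stabilizers, $\cA^Q$ is obtained from $\Z\Gamma$ by
amalgamating $\cK_o^Q$ over $\Z[h_o^{\pm1}]$, for each $o$ in turn. The same holds
for $\cA^R$. In each amalgam, the quotients of the two factors by
$\Z[h_o^{\pm1}]$ are degreewise free over it on either side. This remains true if
we use $\cK_o$ or $\cK_o\langle u_o\rangle$. The word length filtration of the
amalgam has as its layers the alternating tensor products of these quotients.
So we may replace the factors one at a time without changing homology. We get
$$\cA^Q\simeq U,\qquad \cA^R\simeq U\langle u_o\rangle_o,\qquad
\text{where } U=\Z\Gamma\langle\sigma_o\rangle_o$$
has one free generator $\sigma_o$ for each orbit.

The functor of chains on the Kan loop group takes homotopy pushouts of pointed
connected spaces to homotopy pushouts of dg algebras. The free extension
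$\Z[h_o^{\pm1}]\to\cK_o$ models $S^1\to D^2$. Thus $U\simeq C_*(\Omega Y)$, and
\eqref{free} completes the proof.
\end{proof}

\begin{lemma}\label{cells}
Let $Y'$ be any simply connected space obtained by attaching $m'$ two-cells to
$B(\Z\ltimes A')$. Then $F_k=P_k(\Omega Y')^{-1}+m'z$.
\end{lemma}

\begin{proof}
The kernel of $\Gamma\to\Z\ltimes A'$ is finite of order prime to $p$. Replacing
$\Gamma$ by this quotient does not change the $p$-local homology of the simply
connected space $Y$, and hence does not change that of $\Omega Y$. Now attach
both sets of cells. This gives
$Y\vee\bigvee^{m'}S^2\simeq Y'\vee\bigvee^mS^2$, and we apply \eqref{free} with
$j=1$.
\end{proof}

If $r=0$, we take $Y'=D^2$ and get $F_k=1+z$. From now on $r\geq1$. By the
lemma, we may replace $t$ by any integer that acts in the same way on $A'$.

\section{Rescaling of polynomial cochains}\label{s3}

We work over $\cO=\Z_{(p)}$ and write $q_i=p^{e_i}$. For an augmented dg algebra
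$\cD$ with augmentation ideal $\bar\cD$, the bar complex
$\BAR\cD=\bigoplus_j(\bar\cD[1])^{\otimes j}$ represents $\cO\otimes^L_\cD\cO$. We
use cohomological degrees, so that $[1]$ lowers the degree by one.

Let $L$ be the simplicial abelian group that corresponds, under Dold--Kan, to
the complex $\mathrm{diag}(q_i)\colon\Z^r\to\Z^r$ in degrees $2$ and $1$. It is a
$K(A',1)$. For each index $i\leq r$, the lattice $L_n$ has one $\xi$-coordinate for
each monotone surjection $[n]\to[1]$, and one $y$-coordinate for each monotone
surjection $[n]\to[2]$. A simplicial operator pulls a $y$-coordinate back to a
sum of $y$-coordinates. It pulls a $\xi$-coordinate of index $i$ back to
$\xi'+q_iy'$, where $\xi'$ and $y'$ are sums of $\xi$- and of $y$-coordinates of
index $i$.

By a monomial we mean a product $\prod_x\binom{x}{n_x}$ over the coordinates
$x$ of $L_n$. Let $a$ and $b$ be the sums of the $n_x$ over the $\xi$- and the
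$y$-coordinates. We call $w=a+b$ the \emph{weight}. A monomial is a normalized
cochain if and only if each of the $n$ steps of $[n]$ is a jump of some
surjection occurring in it. This forces $n\leq a+2b$.

The normalized monomials span a dg subalgebra $C\subset C^*(L;\cO)$, and the
inclusion is a quasi-isomorphism; see \cite{Eke,Hor}. (For the nerve of a lattice,
both complexes compute the exterior algebra on the linear forms. Our $L$ is
additively homotopy equivalent to the diagonal of the nerve of a simplicial
lattice, so the spectral sequence of a double complex gives the claim.)

The mapping torus of $t\colon L\to L$ is a $B(\Z\ltimes A')$. Let $Y'$ be
obtained from it by collapsing the circle through the base point. If
$t\equiv1\pmod p$, collapse also the $r$ axes $K(\Z,1)\subset L$. Then $Y'$ is as
in Lemma \ref{cells} up to homotopy, with
$$m'=1\ \text{ if } t\not\equiv1\pmod p,\qquad
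m'=r+1\ \text{ if } t\equiv1\pmod p.$$
In the first case put $J=\bar C$. In the second case let $J\subset\bar C$ be the
ideal of cochains vanishing on the axes. Its basis omits the monomials that
involve only $\xi$-coordinates of a single index. By the Eilenberg--Zilber
theorem, $C^*(Y';\cO)$ is quasi-isomorphic to the dg algebra
$\cE=\cO\oplus J\oplus s\bar C$, where $\deg s=1$ and
\begin{equation}\label{torus}
\begin{split}
d(\phi+s\psi)&=d\phi+s(t^*\phi-\phi-d\psi),\\
(\phi+s\psi)(\phi'+s\psi')&=\phi\phi'+s\big((-1)^{\deg\phi}\phi\psi'+\psi\,t^*\phi'\big).
\end{split}
\end{equation}
The Eilenberg--Moore theorem now gives
\begin{equation}\label{EM}
F_k=P_k(\BAR\cE)^{-1}+m'z.
\end{equation}

A monomial $s^c\phi$ of $\cE$ has a \emph{type} $(a,b,c)$, with $c\in\{0,1\}$, and
weight $w=a+b$. The weight defines an increasing filtration of $\cE$ by complexes
of finite rank. We identify $\gr\cE$ with the lattice in $\cE\otimes\Q$ obtained by
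writing $x^n/n!$ in place of each $\binom xn$.

Let $B=\Lambda(\xi_1,\ldots,\xi_r)\otimes\cO[y_1,\ldots,y_r]$, with $\deg\xi_i=1$,
$\deg y_i=2$ and $d\xi_i=q_iy_i$. All generators have weight one, and $t^*$ acts
by $t^w$ in weight $w$. Let $\cS\subset B\oplus sB$ be the span of all monomials
except $s$ and, if $t\equiv1\pmod p$, except $\xi_1,\ldots,\xi_r$. It is a dg
algebra by the formulas \eqref{torus}, and its monomials have types as above.

\begin{lemma}\label{small}
There is a surjection of dg algebras $\gr\cE\to\cS$ that preserves types. Its
kernel is contractible for the type-preserving part $d_0$ of the differential.
\end{lemma}

\begin{proof}
The complex $(\gr C,d_0)$ is obtained by putting all $q_i=0$. It is the
normalized complex of divided powers of the coordinates of
$K(\Z,1)^r\times K(\Z,2)^r$. For a lattice $M$ we have the d\'ecalage isomorphisms
$LS^a(M[1])\simeq\Lambda^aM[a]$ and $LS^b(M[2])\simeq\Gamma^bM[2b]$
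\cite[I.4.3.2]{Ill}, where $\Gamma^b$ is the divided power. Dualizing, the
cohomology of type $(a,b)$ is $\Lambda^a\cO^r\otimes S^b\cO^r$, in degree $a+2b$.
For one factor $K(\Z,2)$ the weight spectral sequence collapses by parity, so
the products are those of $H^*(\mathbb{CP}^\infty)$. Hence the cohomology ring
is $B$.

Let $I\subset\gr C$ be spanned by the monomials of degree less than $a+2b$. The
terms of the differential and of the product that involve some $q_i$ increase
$a+2b$. So $I$ is an ideal, $I+dI=I+d_0I$, and the quotient by this dg ideal is
$B$, for a suitable sign of $y_i$. The ideal is $d_0$-acyclic, free, and bounded
in each type, so it is $d_0$-contractible. Passing from $\bar C$ to $J$ only
removes direct summands of the $d_0$-complex.
\end{proof}

Filtering the kernel by $b+c$, we see that $\gr\cE\to\cS$ is a
quasi-isomorphism. The same argument applies to all the rescaled and reduced
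versions of this map below, since they do not alter $d_0$.

\begin{definition}\label{adm}
An integer-valued function $\mu(a,b,c)$ of types, with $\mu(0,0,0)=0$, is
admissible if:
\begin{enumerate}
\item[(a)] it is nondecreasing in $a$ and $b$, and subadditive (for $c+c'\le1$);
\item[(b)] $\mu(a-j,b+1,c)-\mu(a,b,c)\leq v\binom{q_i}{j}$ for all $i$ and
$1\leq j\leq a$;
\item[(c)] either $t=1$, or else $\mu(a,b,1)-\mu(a,b,0)\leq v(t^{a+b}-1)$ and
$\mu(a',b',1)\leq\mu(a,b,0)$ whenever $a'\leq a$, $b'\leq b$, $a'+b'<a+b$.
\end{enumerate}
For $\cD=\cE$, $\gr\cE$ or $\cS$, let $\cD[\mu]$ be the lattice with basis
$p^{\mu(x)}x$, where $x$ runs through the monomials of $\cD$.
\end{definition}

\begin{lemma}
If $\mu$ is admissible, then $\cD[\mu]$ is a dg algebra.
\end{lemma}

\begin{proof}
It suffices to treat $\cE$. A pointwise product of monomials is an integral
combination of monomials whose types are at most the sum of the types. By
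Vandermonde's formula, substituting a sum of coordinates of one kind for a
coordinate of that kind does not increase the type. For the remaining
substitution we use
$$(1+u)^{\xi'+qy'}=(1+u)^{\xi'}\sum_{n\geq0}\binom{y'}{n}
\Big(\sum_{j\geq1}\binom qju^j\Big)^n.$$
It changes the type by a sequence of moves $(a,b)\to(a-j,b+1)$, each with a
factor $\binom qj$. So (a) and (b) show that the lattice is preserved by the
simplicial differential and the cup product. Finally, $\binom{tx}n-t^n\binom xn$
is an integral combination of lower binomials. So $t^*$ preserves the lattice by
(a), and $\phi\mapsto s(t^*\phi-\phi)$ does so by (c).
\end{proof}

Let $\mu$ and $\mu'$ be admissible, and put $\lambda=\mu'-\mu$. Passing from $\mu$
to $\mu'$ multiplies a structure constant by
$p^{\lambda(\mathrm{inputs})-\lambda(\mathrm{output})}$. So the differential and
the product of $\cD[\mu]/p$ do not increase $\lambda$. Keeping only the terms
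of $\cS[\mu]/p$ that preserve $\lambda$, we get a dg algebra over $\F_p$ with an
additional grading $\lambda$. We call it the \emph{leading algebra} of
$(\mu,\mu')$. We call such an algebra \emph{pure} if the cohomology of its bar
complex is concentrated where the degree equals $\lambda$.

The next proposition realizes, on the level of algebras, the operator $\eta_p$ of
Berthelot and Ogus \cite{B-O} applied to the bar complex. The Euler
characteristic in \eqref{euler} is the usual one of Koszul duality.

\begin{proposition}\label{shift}
Suppose that $\mu$ and $\mu'$ are admissible, $\lambda\geq w/2$, and the leading
algebra is pure. Put $\kappa=\deg-\lambda$. Then, for $\cD=\cE$ and for
$\cD=\gr\cE$,
\begin{equation}\label{euler}
P_1(\BAR\cD[\mu])^{-1}=\sum_x z^{\deg x}(-z)^{-\kappa(x)},
\end{equation}
where $x$ runs through the monomials of $\cS$, and
$$P_{k+1}(\BAR\cD[\mu])=P_k(\BAR\cD[\mu'])\qquad(k\geq1).$$
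\end{proposition}

\begin{proof}
Extend $w$ and $\lambda$ additively to bar words. Consider first the
subcomplexes of weight at most $w_0$, which have finite rank. Let $d_{x,x'}$ be
the coefficient of the word $x'$ in $dx$ for the lattice $\mu$. For $\mu'$ the
coefficient is $p^{\lambda(x)-\lambda(x')}d_{x,x'}$.

Let $\bar d$ be the $\lambda$-preserving part of $d$ modulo $p$. Filter by weight
and use Lemma \ref{small}. Purity shows that the cohomology of $\bar d$ is
concentrated where the degree equals $\lambda$.

Suppose that $d_{x,x'}$ is a unit and $\lambda(x)=\lambda(x')$. Delete $x$ and
$x'$, and replace each remaining $d_{u,u'}$ by
$$d_{u,u'}-d_{u,x'}\,d_{x,x'}^{-1}\,d_{x,u'}.$$
This Gaussian elimination preserves the homotopy type. It commutes with the
rescaling, so we can perform it in both complexes at once. Modulo $p$ no term
increases $\lambda$, so it induces the same elimination on $\bar d$.

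Continue until $\bar d=0$. Every remaining word then has degree $\lambda$. So
$d$ raises $\lambda$ by exactly one, and the differential for $\mu'$ is $d/p$. In
particular, $d\equiv0\pmod p$. This gives the second formula for the truncated
complexes, and shows that $P_1$ counts the remaining words.

The same argument applies to the subquotient of weights $w_0<w\le w_1$. For both
lattices it leaves only words of degree $\lambda>w_0/2$. So we may let $w_0$ tend
to infinity.

Elimination preserves the Euler characteristic for each value of $\lambda$.
Therefore $P_1$ is the sum of $(-1)^{\deg}(-z)^\lambda$ over all bar words. This
is the inverse of the same sum over the monomials of $\cD$, which by Lemma
\ref{small} we may replace by those of $\cS$.
\end{proof}

To verify purity we use the following lemma. In it, $\Tor$ carries the degree of
the bar complex, so each homological step lowers $\kappa$ by one.

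\begin{lemma}\label{pure}
Let $P$ be a graded-commutative augmented $\F_p$-algebra with zero differential,
and let $M$ be a dg $P$-module, both graded also by $\lambda$. Suppose that
$\Tor^P(\F_p,\F_p)$ lies in $\kappa=0$ and $\Tor^P(\F_p,M)$ lies in $\kappa=1$. Then
the square-zero extension $P\ltimes M$ is pure.
\end{lemma}

\begin{proof}
The bar complex splits according to the number $j$ of letters from $M$. The
$j$th part is
$\F_p\otimes_P^LM[1]\otimes_P^L\cdots\otimes_P^LM[1]\otimes_P^L\F_p$. Since $P$ is
graded-commutative, its cohomology is
$\Tor^P(\F_p,\F_p)\otimes\Tor^P(\F_p,M[1])^{\otimes j}$.
\end{proof}

The hypotheses hold if $P$ is Koszul for the grading $\kappa$, and $M$ has zero
differential, is generated in $\kappa=1$, and has a linear resolution. Such
pairs are supplied by a standard fact \cite[Chapters 2 and 3]{P-P}:
\begin{itemize}
\item[(K)] If $R$ is a Koszul algebra, $d\geq1$ and $u\geq0$, then the Veronese
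algebra $R^{(d)}=\bigoplus_jR_{jd}$ is Koszul, and the $R^{(d)}$-module
$\bigoplus_{j\geq0}R_{u+jd}$ has a linear resolution.
\end{itemize}
Exterior and polynomial algebras are Koszul, and both properties pass to tensor
products.

\section{The exponent of $A$ annihilates the torsion for connected $X$}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Here $p$ is odd, $d_1\geq2$, and $d_k$ divides $d_{k+1}$. Put
$$\lambda_k(a,b,c)=a+2b-\Big\lfloor\frac{a+b-c}{d_k}\Big\rfloor,\qquad
\mu_k=\lambda_1+\cdots+\lambda_k,\qquad\mu_0=0.$$
Then $\lambda_k\geq w/2$. Let $\cE_k$, $\cS_k$ and $B_k$ be the algebras built from
the $r_k$ indices with $e_i\geq k$.

We check that $\mu_0,\ldots,\mu_k$ are admissible for $\cE_k$. Condition (a) is
clear. The move in (b) increases each $\lambda_l$ by at most
$2-j+\lceil(j-1)/2\rceil$. This is $1$ for $j=1,2$, when $v\binom{q_i}j=e_i\geq k$,
and it is at most $0$ for $j\geq3$. For (c), the difference
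$\lambda_l(a,b,1)-\lambda_l(a,b,0)$ is $1$ if $d_l\mid w$, and $0$ otherwise. So
\begin{equation}\label{jump}
\mu_l(a,b,1)-\mu_l(a,b,0)=\min(l,v(t^w-1)).
\end{equation}
By monotonicity, it suffices to check the last inequality of (c) for
$a'+b'=w-1$. There it follows from
$\lfloor w/d_l\rfloor-\lfloor(w-2)/d_l\rfloor\leq1$.

Consider the leading algebra of $(\mu_{k-1},\mu_k)$ for $\cS_k$. The terms
$\xi_i\mapsto q_iy_i$ of the differential raise $\lambda_k$, so they disappear. By
\eqref{jump}, the term $\phi\mapsto(t^w-1)s\phi$ survives exactly when
$d_k\nmid w$. The parts of these weights are therefore acyclic, and we may
discard them.

In weights divisible by $d_k$ we have $t^w\equiv1\pmod p$, and
$\lambda_l=\deg-w/d_l$ is additive for all $l\leq k$. So the remaining algebra is
$P\ltimes s\bar P$, where $P=(B_k/p)^{(d_k)}$, the differential is zero, and
$\kappa=w/d_k$. It is pure by (K) and Lemma \ref{pure}. With $V=V_{d_k,r_k}$,
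Proposition \ref{shift} gives
\begin{gather*}
P_1(\BAR\cE_k[\mu_{k-1}])^{-1}=V+z(V-1),\\
P_{j+1}(\BAR\cE_k[\mu_{k-1}])=P_j(\BAR\cE_k[\mu_k]).
\end{gather*}

Next, the inclusion $\cE_{k+1}[\mu_k]\subset\cE_k[\mu_k]$ is a quasi-isomorphism.
By the weight filtration and Lemma \ref{small}, it is enough to see this for
$\cS$. In the basis of $\cS_k[\mu_k]$, the differential of $B_k$ becomes
$\sum_ip^{e_i-k}y_i\,\partial/\partial\xi_i$. For $e_i=k$ the factor
$\Lambda(\xi_i)\otimes\cO[y_i]$ is then a Koszul resolution of $\cO$, and filtering
by $c$ proves the claim.

By induction, $P_k(\BAR\cE)=P_1(\BAR\cE_k[\mu_{k-1}])$. Now \eqref{EM}, with
$m'=1$, gives $F_k=(1+z)V$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{oddkei} and \ref{exponent}(i)]
If $X$ is connected, then $m=1$, the group $A'$ is the Sylow subgroup of $A$, and
$t\not\equiv1\pmod p$ whenever $r\geq1$. There is torsion of order $p^k$ if and only
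if $F_k\neq1+z$. If $r_k=0$, then $F_k=1+z$. If $r_k>0$, the pure algebra
$P\ltimes s\bar P$ has nonzero indecomposables. The series $(F_k-z)^{-1}$ of its bar
cohomology is then not $1$. This proves Corollary \ref{exponent}(i).

For $t=-1$ all $d_k$ equal $2$. Let $\omega^2=-z$. Then $V_{2,r}$ is the average of
the values of $((1+zx)/(1-z^2x))^r$ at $x=\pm1/\omega$. These values are
$(1-z\pm\omega)^{-r}$, so $V_{2,r}$ is the function $V$ of Corollary \ref{oddkei}.
In the first formula of \eqref{PF}, subtract the contribution $z$ of $H_1^Q=\Z$ and
divide by $1+z$. We get $\tau_{n,k}=f_n(r_k)$ for all $p$ and $k$, which is the
stated decomposition.
\end{proof}

\section{The torsion for $kei(\Z_4^r)$ has unbounded exponent}\label{s5}

In this section $t\equiv1\pmod p$. We write $\xi_0=s$ and $u=a+c$, and put
$\Lambda=\Lambda_{\F_p}(\xi_0,\ldots,\xi_r)$ and $S=\F_p[y_1,\ldots,y_r]$. Then $\cS/p$
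is the subalgebra of $\Lambda\otimes S$ obtained by omitting $\xi_0,\ldots,\xi_r$,
and its differential is zero.

For $N\geq1$, let $\cS^N$ be the following dg algebra on the same monomials. Put
$$\epsilon_N(u,u')=\lceil u/N\rceil+\lceil u'/N\rceil-\lceil(u+u')/N\rceil\geq0.$$
The product of two monomials is the usual one if
$\epsilon_N=\epsilon_{2N}=0$, and is zero otherwise. The differential is
$\delta=\sum_{i\geq1}y_i\,\partial/\partial\xi_i$ on monomials with
$u\not\equiv1\pmod N$, and is zero on the others. The additional grading is
$\lambda=b+u-\varphi(u)$, where
$$\varphi(u)=\Big\lceil\frac uN\Big\rceil-\Big\lceil\frac u{2N}\Big\rceil
=\Big\lfloor\frac{u+N-1}{2N}\Big\rfloor.$$
Thus $\lambda\geq w/2$ and $\kappa=b+\varphi(u)$.

\begin{lemma}\label{SN}
The algebra $\cS^N$ is pure.
\end{lemma}

\begin{proof}
Let $\rho(u)\in[0,2N)$ be the residue of $-u$ modulo $2N$. Put $\theta(u)=-1$ for
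$1\leq u\leq N$, and $\theta(u)=\rho(u)^2$ for all other $u$.

On a nonzero product $\rho$ is additive. In particular, the factors cannot both
have $1\le u\le N$. It follows that $\theta(u+u')\geq\theta(u)+\theta(u')$. Equality
holds exactly when one of $u,u'$ is zero, or when both exceed $N$ and one is
divisible by $2N$. The differential preserves $\theta$ for $u\leq N$, and increases
it for $u>N$.

So $\theta$ filters the bar complex, which is finite-dimensional for each
$\lambda$. It suffices to prove that the associated graded algebra is pure. That
algebra is $P\ltimes(M_0\oplus M_1)$, where $P=\Lambda^{(2N)}\otimes S$,
$$M_1=\bigoplus_{N<u\leq3N,\ u\neq2N}\ \bigoplus_{j\geq0}\Lambda^{u+2Nj}\otimes S,$$
and $M_0$ is the complex
$$\Lambda^N\otimes S\xrightarrow{\delta}\cdots\xrightarrow{\delta}
\Lambda^2\otimes S\xrightarrow{\delta}\Lambda^1\otimes\bar S,$$
on which $\Lambda^{(2N)}$ acts through its augmentation. By (K), $P$ is Koszul and
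$M_1$ has a linear resolution with generators in $\kappa=1$. By Lemma \ref{pure}
and the K\"unneth formula, it remains to show that $\Tor^S(\F_p,M_0)$ lies in
$\kappa=1$.

Let $\tilde M$ be the same complex with last term $\Lambda^1\otimes S$, so that
$\tilde M/M_0=\Lambda^1$. We compute $\Tor^S$ with Koszul variables
$\zeta_1,\ldots,\zeta_r$, where $d\zeta_i=y_i$, and we put $\zeta_0=0$. Since
$\tilde M$ is free over $S$, we have
$\Tor^S(\F_p,\tilde M)=\bigoplus_{1\leq u\leq N}\Lambda^u$. A basis is represented by
the cycles $\prod_{i\in I}(\xi_i-\zeta_i)$, $1\leq|I|\leq N$, with the term free of
$\xi$ deleted. Their images in
$\Tor^S(\F_p,\Lambda^1)=\Lambda^1\otimes\Lambda(\zeta_1,\ldots,\zeta_r)$ are
$$\sum_{j\in I}\pm\,\xi_j\prod_{i\in I\setminus\{j\}}\zeta_i,$$
and these are linearly independent. Hence $\Tor^S(\F_p,M_0)$ is a quotient of
$\Tor^S(\F_p,\Lambda^1)$ with the degree raised by one. The latter group lies in
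$\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For $l\geq0$, put
$$\pi_l=lb+(l-1)u+\lceil u/2^l\rceil.$$
Then $\pi_0=0$, and $\pi_l-\pi_{l-1}$ is the grading $\lambda$ of $\cS^N$ for
$N=2^{l-1}$. Each $\pi_l$ satisfies (a). For $l\geq1$, the move in (b) increases
$\pi_l$ by at most $l-(l-1)j-\lfloor j/2^l\rfloor$. This is $1$ for $j=1$, and at most
$0$ for $j\geq2$.

The function $\pi_1=b+\lceil(a+c)/2\rceil$ satisfies (c) for every
$t\equiv1\pmod p$. So it is admissible, and the leading algebra of $(0,\pi_1)$ is
$\cS^1$.

Now let $A'=\Z_{p^e}^r$ with $t\equiv1\pmod{p^e}$. We may take $t=1$. For
$k=(l-1)e+i$ with $0\leq i\leq e$, put
$$\mu_k=(e-i)\pi_{l-1}+i\pi_l.$$
This is well defined, and admissible by the estimate above. Let $N=2^{l-1}$. The
nonzero structure constants of $\cS[\mu_k]$ are powers of $p$ up to sign. Their
exponents, for the product and for the differential, are
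$$(e-i)\epsilon_N+i\epsilon_{2N}\quad\text{and}\quad(e-i)\chi_N+i\chi_{2N},$$
where $\chi_N$ is $1$ if $u\equiv1\pmod N$, and $0$ otherwise. A term belongs to the
leading algebra of $(\mu_{k-1},\mu_k)$ exactly when its exponent vanishes for both
lattices. So for $1\leq i\leq e$ this leading algebra is $\cS^N$.

In both situations we can apply Proposition \ref{shift} at each step, by Lemma
\ref{SN}. For $\cS^N$ the sum in \eqref{euler} is $W_{N,r}-(r+1)z$. Since $m'=r+1$,
formula \eqref{EM} gives $F_k=W_{N,r}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponent}(ii)]
If $N>r$, then $W_{N,r}=1+z$. If $N\leq r$, the polynomial $(1+z)^rW_{N,r}$ has degree
at most $r$, so $W_{N,r}\neq1+z$. For $kei(\Z_4^r)$ and $p=2$ we have $A'=\Z_2^r$ and
$N=2^{k-1}$. So torsion of order $2^k$ occurs if and only if $2^{k-1}\leq r$. For odd
$p$ we have $A'=0$.
\end{proof}

\section{Alexander quandles of cyclic groups}\label{s6}

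Here $t\equiv1\pmod p$, $r=1$, and $q=p^e$. Changing $t$ modulo $q$ does not affect
the formulas of Theorem \ref{main}(iii). So we assume that $t>1$ and
$\nu=v(t-1)\leq e$.

\begin{lemma}\label{linear}
$P_k(\BAR\cE)=P_k(\BAR\cS)$ for all $k$.
\end{lemma}

\begin{proof}
Put $\lambda=a+b+1$ if $(a,c)=(0,1)$, and $\lambda=a+b$ otherwise. This function is
admissible: it increases by at most $1$ under the move in (b) with $j=1$ and under
$c\mapsto c+1$, and it does not increase in the other cases of (b) and (c). On the
monomials of $\cS$, where $a\leq1$, it equals $\pi_1$. So the leading algebra of
$(0,\lambda)$ is $\cS^1$, and Proposition \ref{shift} applies to both $\cE$ and
$\gr\cE$. Their bar complexes have the same $P_1$. To compare the other $P_k$, it
is enough to show that $\cE[\lambda]=(\gr\cE)[\lambda]$ inside $\cE\otimes\Q$.

We have
$$\sum_np^n\binom xnu^n=\exp(px\,\ell(u)),\qquad
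\ell(u)=\frac{\log(1+pu)}p\in u+u^2\cO[[u]].$$
Hence the polynomials $p^n\binom xn$, $n\geq1$, span the same $\cO$-module as the
polynomials $p^nx^n/n!$, $n\geq1$. Both $\lambda-w$ and the condition that a monomial
belongs to $\cE$ depend only on $c$ and on the set of coordinates occurring in it.
So the two lattices coincide. Finally, $\gr\cE\simeq\cS$.
\end{proof}

Let $G\subset\Q[y]$ be the $\cO$-algebra with basis
$$\gamma_w=\frac{y^w}{(t-1)(t^2-1)\cdots(t^w-1)},\qquad w\geq0.$$
Its structure constants are Gaussian binomial coefficients. For $i=1,2$, let
$D_i=G\otimes\Lambda(\alpha_i)$, with $\deg\alpha_i=2i-1$ and $d\alpha_i=y^i$. The map
$\alpha_2\mapsto y\alpha_1$ makes $D_1$ a $D_2$-module. Write the differential of the
bar complex $\bigoplus_j(\bar D_2[1])^{\otimes j}\otimes D_1$ as $d'+d''$, where $d'$ is
internal and $d''$ multiplies neighbors. Let $K$ be the same module with the
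differential $d'+qd''$. All these complexes are graded by weight, and have finite
rank in each weight.

\begin{lemma}\label{K}
$\BAR\cS$ is quasi-isomorphic to $K$.
\end{lemma}

\begin{proof}
Write $\cS_q=\cS$, and let $\cS_1$ be given by the same formulas with $q=1$. The
algebra $\cS_q$ is a free left $\cO[y]$-module on $1$, $sy$, $\xi y$, $s\xi$. Let
$\cS_q^+\subset\cS_q\otimes\Q$ be the free left $G$-module on these elements. It is
closed under multiplication. It is also closed under $d$, since
\begin{gather*}
d\gamma_w=\gamma_{w-1}\,sy,\qquad d(\gamma_w\,s\xi)=-q\gamma_w\,sy,\\
d(\gamma_w\,\xi y)=qy^2\gamma_w+(t^{w+2}-1)y\gamma_w\,s\xi.
\end{gather*}
As a graded right $\cS_q$-module, $\cS_q^+=G\otimes_{\cO[y]}\cS_q$. Since $y$ is not a
zero divisor in $G$, we get $\cS_q^+\otimes^L_{\cS_q}\cO\simeq G/yG$. Therefore
$$\BAR\cS_q\simeq\cO\otimes^L_{\cS_q^+}G/yG.$$

For an augmented dg algebra $D$, let $D^{\langle q\rangle}$ be the same complex with
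the product on $\bar D$ multiplied by $q$. Multiplication by $q$ on $\bar D$ is a map
of dg algebras $D^{\langle q\rangle}\to D$.

The substitution $\xi\mapsto q\xi$ embeds $\cS_q^+$ in $\cS_1^+$. The image contains
$\cO\oplus q\bar\cS_1^+\cong(\cS_1^+)^{\langle q\rangle}$. The quotient is the reduction
modulo $q$ of the contractible complex $\bar G\oplus G\,sy$. So
$(\cS_1^+)^{\langle q\rangle}\to\cS_q^+$ is a quasi-isomorphism.

The maps $\cS_1^+\to G/y^2G\leftarrow D_2$ are also quasi-isomorphisms. For the first,
filter the kernel by $c$; the differential then maps $G\,\xi y$ isomorphically onto
$y^2G$, and $G\,s\xi$ onto $G\,sy$. They remain quasi-isomorphisms after applying
$\langle q\rangle$, and all these maps respect the action on $G/yG\simeq D_1$. Hence
$\BAR\cS_q\simeq\cO\otimes^L_{D_2^{\langle q\rangle}}D_1$, which is represented by $K$.
\end{proof}

\begin{lemma}\label{eta}
Let $G_i=G/\{g:qg\in y^iG\}$. Then $P_{e+k}(K)=P_k(\cO\otimes^L_{G_2}G_1)$ for
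$k\geq1$.
\end{lemma}

\begin{proof}
For a free complex $C$, let $\eta C=\{x:dx\in qC\}$, with differential $d/q$; compare
\cite{B-O}. A complex of finite rank is a direct sum of shifts of $\cO$ and of the
complexes $p^j\colon\cO\to\cO$. On these one checks at once that
$P_k(\eta C)=P_{e+k}(C)$, and that $\eta C\otimes\eta C'\to\eta(C\otimes C')$ is a
quasi-isomorphism.

Now $\eta K=\{x:d'x\in qK\}$, with differential $d'/q+d''$. It contains the bar complex
of the dg algebra $\eta D_2$ with coefficients in $\eta D_1$. Filtering by the length
of words, we see that this inclusion is a quasi-isomorphism. Finally, the
projections $\eta D_i\to G_i$ are quasi-isomorphisms of algebras.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By \eqref{EM} and Lemmas \ref{linear} and \ref{K}, we have $F_k=2z+P_k(K)^{-1}$.

In weight $w\geq i$, the complex $D_i$ has one generator in each of the degrees
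$2w-1$ and $2w$. Its differential is multiplication by $t^w-1$ for $i=1$, and by
$(t^w-1)(t^{w-1}-1)$ for $i=2$. In weight one, $D_2$ is $\cO$ in degree two. So
$$P_k(D_1)=\frac{1+z^{2d_k-1}}{1-z^{2d_k}},\qquad
P_k(\bar D_2[1])=z+(1+z)\sum_iz^{2i},$$
with the sum as in the theorem. For $k\leq e$ the term $qd''$ vanishes modulo $p^k$.
Thus $P_k(K)=P_k(D_1)/(1-P_k(\bar D_2[1]))$, which is the first formula.

For $k>e$ we use Lemma \ref{eta}. We first show that $G_1$ and $G_2$ are complete
intersections. Put $v_j=v(t^{p^j}-1)$ and $v_{-1}=0$. Then $v_0=\nu$, the $v_j$ increase
strictly, and $v(t^w-1)=v_{v(w)}$. Also, $d_k=p^j$ exactly when $v_{j-1}<k\leq v_j$.

The denominator of $\gamma_w$ has valuation
$\sum_{j\geq0}(v_j-v_{j-1})\lfloor w/p^j\rfloor$. So $\gamma_w$ is a unit times
$\prod_j\gamma_{p^j}^{w_j}$, where the $w_j$ are the digits of $w$ in base $p$. For
suitable unit multiples $g_j$ of $\gamma_{p^j}$ we obtain
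$$G=\cO[g_0,g_1,\ldots]/(\rho_1,\rho_2,\ldots),\qquad
\rho_j=p^{v_j-v_{j-1}}g_j-g_{j-1}^p.$$

For $u\geq\nu$, let $l\geq1$ be the least index with $v_l>u$, and put
$$\mathbf f(u)=(g_1,\ldots,g_{l-1},\ p^{v_l-u}g_l,\ \rho_{l+1},\rho_{l+2},\ldots).$$
If $p^l\mid w$, then $g_l\gamma_{w-p^l}$ is a unit times $p^{v_{v(w)}-v_l}\gamma_w$.
Hence the part of $\cO[g_1,g_2,\ldots]/(\mathbf f(u))$ of weight $w>0$ is cyclic of
order $p^{\max(0,\,v(t^w-1)-u)}$.

It follows that $G_i=\cO[g_0,g_1,\ldots]/I_i$, where
$$I_1=(g_0,\mathbf f(e)),\qquad
I_2=\begin{cases}
(p^{2\nu-e}g_0^2,\ \rho_1,\rho_2,\ldots)&\text{if } e\leq2\nu,\\
(g_0^2,\ \mathbf f(e-\nu))&\text{if } e>2\nu,\ p>2,\\
(\rho_1,\ \mathbf f(e-\nu))&\text{if } e>2\nu,\ p=2.
\end{cases}$$
Indeed, for $e\leq2\nu$ we have $y^2/q\in G$, so $G_2=G/(y^2/q)$. In the other cases the
listed elements vanish in $G_i$, and the orders agree in each weight. For $G_2$ this
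uses two facts: the displayed quotient is free on $1,g_0$ over
$\cO[g_1,g_2,\ldots]/(\mathbf f(e-\nu))$, and one of $t^w-1$, $t^{w-1}-1$ has valuation
$\nu$.

Each list is a regular sequence in a suitable order, because $\rho_j$ is monic in
$g_{j-1}$ up to sign, and $\cO[g_l,g_{l+1},\ldots]/(\rho_{l+1},\ldots)$ is a domain. In any
bounded range of weights only finitely many variables and relations matter.

Let $\fm=(g_0,g_1,\ldots)$. For nested ideals $I_2\subset I_1$ generated by regular
sequences, Tate \cite[Theorem 4]{Tate} gives a free resolution of $G_1$ over $G_2$. It
has an exterior variable for each generator of $I_1$, and a divided power variable
for each generator of $I_2$. Tensoring it with $\cO$, we get
$$\cO\otimes^L_{G_2}G_1\simeq\Lambda(I_1/\fm I_1)\otimes\mathrm{Div}(I_2/\fm I_2),$$
where $\mathrm{Div}$ is the divided power algebra and the differential is induced by
$I_2/\fm I_2\to I_1/\fm I_1$. A variable of weight $w$ has degree $2w-1$ in the first
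factor and $2w-2$ in the second.

We read this map from the linear parts of the generators. The free module
$I_1/\fm I_1$ has one generator in each weight $p^j$, $j\geq0$. It embeds in
$\fm/\fm^2$ as the span of the elements $p^{a_j}g_j$. The free module $I_2/\fm I_2$ has
one generator in each weight $p^j$, $j\geq1$, and one more in weight two. Its image in
$\fm/\fm^2$ is spanned by the elements $p^{b_j}g_j$, $j\geq1$. Here
$$a_j=\#\{k>e:d_k=p^j\},\qquad b_j=\#\{k>e-\nu:d_k=p^j\}.$$
So our complex is the tensor product of the following ones.
\begin{itemize}
\item[--] An exterior variable of weight one and a divided power variable of
weight two, with zero differential. Every $P_k$ is $(1+z)/(1-z^2)=1/(1-z)$.
\item[--] For each $j\geq1$, the complex $\Lambda(X_j)\otimes\mathrm{Div}(Y_j)$, with both
variables of weight $p^j$ and $dY_j=p^{b_j-a_j}X_j$.
\end{itemize}
For $j\geq1$, the number $b_j-a_j$ counts the $k$ with $\max(\nu,e-\nu)<k\leq e$ and
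$d_k=p^j$. It is $0$ or $1$. This is clear if $\nu=1$, and if $\nu\geq2$ then
$v_j-v_{j-1}=1$.

If $b_j=a_j$, the $j$th factor is quasi-isomorphic to $\cO$. Otherwise it has
$P_1=(1+z^{2p^j-1})/(1-z^{2p^j-2})$, and $P_k=1$ for $k\geq2$. Multiplying these series
gives the formulas for $k>e$.
\end{proof}

Corollary \ref{exponent}(iii) follows. For $\nu=0$ the argument of Section \ref{s4}
applies. For $0<\nu<e$ the product in $F_{e+1}$ is not empty. For $\nu\geq e\geq1$ it is
empty, while $F_e=W_{1,1}=1\neq1+z$.

The classes $Y_j$ and $X_j$, which produce the torsion of order $p^{e+1}$, resemble the
classes $\sigma_j$ and $\tau_j$ found by Cohen, Moore and Neisendorfer \cite{CMN} in their
study of Moore spaces.

\section{Future directions}\label{s7}

We have not obtained the integral homology of every $Alex(A,t)$. Theorem \ref{main} is
incomplete at $p$ exactly when $t\equiv1\pmod p$, $r\geq2$, and either the $e_i$ are not
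all equal or $t$ acts nontrivially on $A'$. In that case it gives the number of cyclic
summands of $p$-power order in each degree, but not their orders. For keis only the
prime $2$ is affected, and the smallest such kei is $kei(\Z_8\oplus\Z_4)$.

\begin{problem}
Find $F_k$, $k\geq2$, in the remaining cases. Is it always a rational function?
\end{problem}

By Corollary \ref{exponent}(ii), no function of the exponent of $A$ bounds the torsion
for all Takasaki keis. The growth found there is linear in the rank, which suggests
the following question.

\begin{problem}
Is $E(kei(A))$ at most the exponent of $A$ times the minimal number of generators
of $A$?
\end{problem}

\end{document}
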